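\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\def\MSbar{\ensuremath{\overline{\rm MS}}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cO}[1]{{\cal O}\!\left(#1\right)}
\newcommand{\ns}{{\rm ns}}
\newcommand{\ps}{{\rm ps}}

\title{\textbf{Inherited double logarithms in singlet parton evolution at large $x$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The singlet splitting functions contain large-$x$ double logarithms that reciprocity does not account for. We show that all of them are inherited from lower-loop splitting functions, at every order in the coupling and every power of $1-x$. They cancel in the trace and determinant of the anomalous dimension matrix and vanish for $C_A=C_F$. The derivation uses mass factorisation and the known form of dimensionally regulated structure functions near $x=1$. It explains a three-loop term left open by Dokshitzer, Marchesini and Salam, resums the highest logarithms of the pure-singlet and gluon-gluon functions, and gives five-loop predictions.
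\end{abstract}

\section{Introduction}

The moments of the singlet quark and gluon distributions evolve according to
\begin{equation}
\dt D_N=\gamma\,D_N\,,\qquad
\gamma=\begin{pmatrix}\gamma_\ns+\gamma_\ps&\gamma_{qg}\\ \gamma_{gq}&\gamma_{gg}\end{pmatrix}
=\sum_{n\ge1}a^n\gamma_n\,,
\end{equation}
where $t=\ln Q^2$, $a=\alpha_s/4\pi$, and $\gamma_n=\int_0^1dx\,x^{N-1}P^{(n)}(x)$ is the $n$-loop term in the \MSbar\ scheme. The matrix is known at three loops \cite{MVV,VMV} and, since this year, at four \cite{GMSY}. At large $N$ each entry of $\gamma_n$ is a series in $1/N$ whose coefficients are polynomials in $L=\ln N+\gamma_e$. We work with these series throughout.

Dokshitzer, Marchesini and Salam (DMS) proposed that much of this structure is inherited from lower loops \cite{DMS}. Their reciprocity-respecting evolution equation fixes the $L/N$ term of a diagonal entry, to all orders, from the square of the coefficient of $L$. Basso and Korchemsky traced such relations to conformal symmetry \cite{BK}. Reciprocity also applies to the singlet eigenvalues \cite{BK,CYZZ,KMVV}, and has been verified for them at four loops \cite{GMSY}. It ties odd powers of $1/N$ to even ones, but it does not limit the number of logarithms.

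DMS left two things unexplained. The off-diagonal entries grow as $a^nL^{2n-2}/N$, which they suspected to be a remnant of unequal quark and gluon Sudakov exponents. The diagonal entries contain an $n_f\,a^3(1-x)\ln^3(1-x)$ term, together with an $n_f$-dependent $\ln^2(1-x)$ term that their equation does not reproduce.

Part of this has since been understood. Vogt summed the leading off-diagonal logarithms at order $1/N$ \cite{Vogt}. The next two towers were computed order by order and reconstructed in closed form in \cite{ASV,ALV}, and effective-theory treatments of this power are given in \cite{BGJSVW,BSS}. Soar, Moch, Vermaseren and Vogt (SMVV) predicted the three highest four-loop logarithms of all entries, at all powers of $1-x$ \cite{SMVV}. They used three-loop coefficient functions and the conjecture \cite{MV,SMVV} that physical evolution kernels have only single logarithms. We know of no all-order result for the diagonal double logarithms, which start at $1/N^2$, and of none that covers every tower and every power.

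We shall find that the two puzzles of DMS are linked by
\begin{equation}
\label{eq:det}
\boxed{\;\gamma_\ps\,(\gamma_\ns-\gamma_{gg})+\gamma_{qg}\,\gamma_{gq}=a^2F(a,aL)\;}
\end{equation}
where $F$ is a power series in $a$, $aL$ and $1/N$. At order $a^n$ each product on the left can contain $L^{2n-4}$, whereas their sum has nothing above $L^{n-2}$. We then show that every power-suppressed term $a^nL^k$ with $k\ge n$, in any entry, follows from splitting functions with fewer than $n$ loops and is divisible by $(C_A-C_F)^{k-n+1}$.

\section{Determinant relation}
\label{sec:det}

Let $T=1+\cO{a}$ be the $2\times2$ matrix of unfactorised partonic structure functions in $4-2\ep$ dimensions, renormalised at the scale $Q$. Its columns refer to an incoming quark or gluon. Its rows, also labelled $q$ and $g$, refer to $F_2$ and to the structure function $F_\phi$ of a scalar coupled to $G^{\mu\nu}G_{\mu\nu}$ \cite{SMVV}. Diagrams with the two photons on different quark lines have their own charge factor and factorise separately, so we omit them. Every matrix $X$ below has a non-singlet partner $X_\ns$ that obeys the same equations, and we write $X_\ps=X_{qq}-X_\ns$.

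We take two results from the literature. The first is mass factorisation,
\begin{equation}
\label{eq:fact}
T=CZ\,,\qquad \dt Z=\gamma Z\,,\qquad
\dt=-\left(\ep+\beta_0a+\beta_1a^2+\cdots\right)a\,\partial_a\,,
\end{equation}
where $C=1+\cO{a}$ has no poles in $\ep$, $\gamma$ is independent of $\ep$, and $\beta_0=\frac{11}3C_A-\frac23n_f$.

The second is the form of $T$ near $x=1$, given by Almasy, Soar and Vogt in eqs.~(3.18)--(3.20) of \cite{ASV}. At order $n$ in the bare coupling, a final state with $r+1\ge2$ partons contributes
\begin{equation}
\label{eq:input}
\sum_{k=r}^{n}(1-x)^{-1-k\ep}\sum_{j\ge0}t_{nkj}(\ep)\,(1-x)^j\,,
\end{equation}
with Laurent series $t_{nkj}(\ep)$. A one-parton final state contributes only to $\delta(1-x)$. This form expresses the presence of just two scales, $Q^2$ and the jet mass $(1-x)Q^2$; see also \cite{BGJSVW}.

The moment of $(1-x)^{j-1-k\ep}$ is $\Gamma(j-k\ep)\Gamma(N)/\Gamma(N+j-k\ep)$, which is $N^{-j}e^{k\ep L}$ times a power series in $1/N$. We therefore let $\cT_m$ be the set of series
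\begin{equation}
\sum_n a^n\sum_{k=m}^{n}c_{nk}(\ep,1/N)\,e^{k\ep L}\,,
\end{equation}
in which the $c_{nk}$ may have poles in $\ep$ but contain no $L$. The set is the same whether we use the bare or the renormalised coupling. It is preserved by $\dt$, and $\cT_m\cT_{m'}\subset\cT_{m+m'}$.

Call a pair $(X,X_\ns)$ with entries in $\cT_0$ \emph{admissible} if
\begin{equation}
\label{eq:adm}
X_{qg},\,X_{gq}\in\cT_1\,,\qquad X_\ps\in\cT_2\,,\qquad
\mbox{all terms suppressed by $1/N$ lie in }\cT_1\,.
\end{equation}
By (\ref{eq:input}), $T$ is admissible. The off-diagonal channels have no one-parton final state. A pure-singlet cut crosses the external quark line once and the quark loop carrying the photons twice, so $r\ge2$. Finally, $\delta(1-x)$ has no power corrections.

Admissibility is preserved by sums and by $\dt$. It is also preserved by products, since
\[
(XY)_\ps=X_\ps Y_{qq}+X_\ns Y_\ps+X_{qg}Y_{gq}\,,
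\]
and hence by inverses of $1+\cO{a}$. The physical kernel
\begin{equation}
\label{eq:K}
K\equiv(\dt T)\,T^{-1}=(\dt C+C\gamma)\,C^{-1}
\end{equation}
is thus admissible, by its first form, and free of poles in $\ep$, by its second.

To exploit both properties we introduce the coupling at the jet scale and its integral between the two scales,
\begin{equation}
b=e^{-L\dt}a\,,\qquad \lambda=\int_0^L dl\;e^{-l\dt}a\,.
\end{equation}
Neither has poles. Moreover $b$ depends on $\hat a\,e^{\ep L}$ exactly as $a$ depends on the bare coupling $\hat a$, so $b\in\cT_1$ and $\lambda\in\cT_0$. To lowest order, $b=a\,e^{\ep L}$ and $\lambda=a\,(e^{\ep L}-1)/\ep$.

Now take any pole-free element of $\cT_m$, and let $a^n$ be its lowest order. The coefficient of $a^n$ is a polynomial in $e^{\ep L}$ of degree at most $n$, divisible by $e^{m\ep L}$. It can be written uniquely as
\begin{equation}
\sum_{j=0}^{n-m}f_j(\ep,1/N)\;e^{(n-j)\ep L}\left(\frac{e^{\ep L}-1}{\ep}\right)^{j}.
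\end{equation}
As $\ep\to0$ the functions multiplying the $f_j$ tend to $L^j$, which are linearly independent. A leading pole in the $f_j$ could not cancel, so the $f_j$ have no poles. Subtracting $\sum_jf_j\,b^{n-j}\lambda^j$ and repeating at the next order, we obtain
\begin{equation}
\label{eq:lemma}
X\in\cT_m\ \mbox{and pole-free}\quad\Longrightarrow\quad
X=b^m\times\mbox{(power series in $b,\lambda,\ep,1/N$)}\,.
\end{equation}
For $X=K$ and $\ep=0$ this is the single-logarithmic behaviour conjectured by SMVV.

To reach $\gamma$ itself we set
\begin{equation}
\label{eq:fp}
\ep=-\beta_0a-\beta_1a^2-\cdots
\end{equation}
instead. This is the fixed-point device familiar from conformal methods \cite{BK,BM}. Here it is only a substitution in pole-free power series, and no physical fixed point is required. It annihilates every $\dt$-derivative, so that $b\to a$, $\lambda\to aL$, $K\to C\gamma C^{-1}$ and $K_\ns\to\gamma_\ns$. Together with (\ref{eq:adm}) and (\ref{eq:lemma}) this gives
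\begin{equation}
\label{eq:similar}
C\,(\gamma-\gamma_\ns)\,C^{-1}=
\begin{pmatrix}a^2f_{qq}&a\,f_{qg}\\ a\,f_{gq}&f_{gg}\end{pmatrix},
\end{equation}
where the $f_{ij}$ are power series in $a$, $aL$ and $1/N$. The determinant of (\ref{eq:similar}) is eq.~(\ref{eq:det}).

In the same way, the power-suppressed parts of $\gamma_\ns$ and of ${\rm tr}\,\gamma$ are $a$ times such a series. Among the power-suppressed terms we therefore have
\begin{equation}
\label{eq:trace}
\gamma_{gg}\big|_{a^nL^k}=-\gamma_\ps\big|_{a^nL^k}\qquad\mbox{for all }k\ge n\,.
\end{equation}
The eigenvalues of $\gamma$ are thus free of double logarithms. At fixed $aL$, eq.~(\ref{eq:similar}) also shows that the quark eigenvalue differs from $\gamma_\ns$ only at order $a^2$.

\section{Off the diagonal}
\label{sec:off}

The fixed point gives only invariants. For the individual entries we keep $\ep$ free and change scheme, $T\to GT$, with $G=1+\cO{a}$ admissible and pole-free.

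Write $K$ as in (\ref{eq:lemma}), and suppose that its terms of degree less than $n$ in $(b,\lambda)$ have no explicit $\ep$. Split the part of degree $n$ as $\cK_n+\ep Y_n$, with no explicit $\ep$ in $\cK_n$. Since $\dt Y_n=-n\ep Y_n+\cO{a^{n+1}}$, the choice $G=1+Y_n/n$ removes $\ep Y_n$ and otherwise changes only higher degrees. Doing this for each $n$ and absorbing the factors $G$ into $C$, we arrive at an evolution equation for $\widetilde D=CD$ that includes the off-diagonal transitions,
\begin{equation}
\label{eq:new}
\dt\widetilde D_N=\cK\,\widetilde D_N\,,\qquad
\cK=\sum_{n\ge1}\sum_{j=0}^{n}\kappa_{nj}\;b^{n-j}\lambda^j\,.
\end{equation}
The matrices $\kappa_{nj}$ are series in $1/N$ that contain neither $\ep$ nor $L$. (Grunberg proposed an expansion of non-singlet physical kernels in the jet-scale coupling \cite{Grunberg}.) By admissibility, $\kappa_{nn}$ is diagonal and independent of $N$, and the pure-singlet part of $\kappa_{nj}$ vanishes for $j\ge n-1$.

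The \MSbar\ matrix is recovered from $\cK C=\dt C+C\gamma$. With $\cK=\sum a^nK_n(\ep,L)$ and $C=1+\sum a^nC_n$, this reads
\begin{equation}
\label{eq:rec}
\gamma_n-n\ep\,C_n=K_n+\sum_{m=1}^{n-1}\left(K_{n-m}C_m-C_m\gamma_{n-m}+m\beta_{n-m-1}C_m\right).
\end{equation}
The right-hand side at $\ep=0$ is $\gamma_n$, and its remainder gives $C_n$. Hence
\begin{equation}
\label{eq:R}
\gamma_n=\sum_{j=0}^n\kappa_{nj}L^j+R_n\,,
\end{equation}
where $R_n$ is a universal polynomial in $L$, the $\beta_i$, and the $\kappa_{mj}$ with $m<n$. If all the $\kappa$'s commute, then $R_n=0$, by the substitution (\ref{eq:fp}). In general $R_1=0$ and
\begin{equation}
R_2=\tfrac12L^2\,[u,v]\,,\qquad\mbox{where}\quad
\gamma_1=u+vL\,,\quad v=-4\,{\rm diag}(C_F,C_A)\,.
\end{equation}

Equation (\ref{eq:R}) can be solved loop by loop for the $\kappa$'s, so $R_n$ is a known function of $\gamma_1,\dots,\gamma_{n-1}$. The restrictions on $\kappa_{nj}$ then give the inheritance rule:
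\begin{quote}
\emph{At every power of $1/N$ beyond $N^0$, the terms $L^k$ of $\gamma_n$ with $k\ge n$ are fixed by the lower-loop splitting functions and the $\beta$-function, through (\ref{eq:rec}). For $\gamma_\ps$ the same holds for $k\ge n-1$.}
\end{quote}
No coefficient function is needed.

The recursion also determines how many logarithms each term carries. Assign loop order $m$ and weight $2m-j-1$ to $\kappa_{mj}$, and loop order $m$ and weight $2m-1$ to $\beta_{m-1}$. Rescale each of them by $s^{\rm weight}$, together with $L\to sL$, $\ep\to\ep/s$ and $a\to a/s^2$. Both $\dt$ and $\cK$ then scale as $1/s$, and so does $\gamma$. A monomial of total weight $W$ in $\gamma_n$, whose loop orders add up to $n$, therefore multiplies $L^k$ with
\begin{equation}
\label{eq:weight}
k=2n-1-W\,.
\end{equation}

At order $N^0$ the matrix $\gamma$ is diagonal and linear in $L$ \cite{Kor}, so $\kappa_{mm}=0$ for $m\ge2$. Every factor other than $v=\kappa_{11}$ thus has weight at least equal to its loop order, while $v$ has weight zero. A monomial with $p$ factors of $v$ has $W\ge n-p$, that is $p\ge k-n+1$. A multiple of the unit matrix in $v$ can be factored out of $C$ and affects only $\gamma_1$. For $n\ge2$ we may then replace $v$ by $-c\,{\rm diag}(0,1)$, where
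\begin{equation}
c=4\,(C_A-C_F)\,.
\end{equation}
It follows that \emph{for $n\ge2$ and $k\ge n$ the coefficient of $a^nL^k$ in any entry is divisible by $c^{\,k-n+1}$.} This confirms the suspicion of DMS, and extends to all orders the colour pattern seen in \cite{VMV,SMVV,ALV}.

\section{Cashing in}

By (\ref{eq:weight}), the two highest off-diagonal logarithms have $W=1$ and $W=2$. They involve only $\beta_0$, $\gamma_1$, and the coefficient $u'=\kappa_{21}$ of $L^1$ in $\gamma_2$. Define
\begin{equation}
d=u_{qq}-u_{gg}\,,\quad \delta=cL+d\,,\quad \xi=\frac{a\,\delta^2}{c}\,,\quad
\cB_k(\xi)=\sum_{n\ge0}\frac{B_n\,\xi^n}{n!\,(n+k)!}\,.
\end{equation}
The $\cB_k$ are the functions of \cite{Vogt,ASV}, and the $B_n$ are Bernoulli numbers with $B_1=-\frac12$. In the appendix we solve the recursion to this accuracy and find, at all powers of $1/N$,
\begin{subequations}
\label{eq:offdiag}
\begin{align}
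\gamma_{qg}&\simeq a\,u_{qg}\left[\cB_0(\xi)+aL\,h_+(\xi)\right],&
r_+&=\tfrac12\beta_0+d+u'_{qg}/u_{qg}\,,\\
\gamma_{gq}&\simeq a\,u_{gq}\left[\cB_0(-\xi)+aL\,h_-(-\xi)\right],&
r_-&=\tfrac12\beta_0-d+u'_{gq}/u_{gq}\,,
\end{align}
\end{subequations}
where $h_\pm=\frac12\beta_0\,(\xi\cB_0)''+r_\pm\cB_1$ and the primes on $\xi\cB_0$ denote $\xi$-derivatives.

We insert these in (\ref{eq:det}). Up to terms with $W\ge2$, we have $\gamma_\ns-\gamma_{gg}=a\delta$. Only the terms $a^2$ and $a^3L$ of the right-hand side reach the two highest towers. The first is $a^2u_{qg}u_{gq}$, because $\gamma_\ps$ starts at two loops, and the second affects only the two-loop $\gamma_\ps$. For $n\ge3$, the terms $a^nL^{2n-3}$ and $a^nL^{2n-4}$ are therefore summed by
\begin{equation}
\label{eq:ps}
\boxed{\;\gamma_\ps\simeq\frac{a\,u_{qg}u_{gq}}{\delta}
\Big\{1-\cB_0(\xi)\,\cB_0(-\xi)-aL\,\big[h(\xi)-h(0)\big]\Big\}\;}
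\end{equation}
with $h(\xi)=h_+(\xi)\cB_0(-\xi)+h_-(-\xi)\cB_0(\xi)$. This again holds at all powers of $1/N$, and (\ref{eq:trace}) gives the corresponding terms of $\gamma_{gg}$. The first orders are
\begin{align}
\cB_0(\xi)\cB_0(-\xi)&=1-\frac{\xi^2}{6}+\frac{7\,\xi^4}{4320}+\cdots,\\
h(\xi)-h(0)&=(r_+-r_-)\left(\frac{\xi}{4}-\frac{\xi^3}{288}\right)
+\frac{6\beta_0-5(r_++r_-)}{72}\,\xi^2+\cdots.
\label{eq:h}
\end{align}
Since $\cB_0(\xi)\cB_0(-\xi)$ is even, the leading logarithm is absent at every even loop order. At odd orders it multiplies the convolution $P^{(1)}_{qg}\otimes P^{(1)}_{gq}$.

At the first non-vanishing power, eq.~(\ref{eq:det}) and the off-diagonal results of \cite{ALV} also give the third tower (see appendix). Write
\begin{equation}
P^{(n)}_\ps=n_fC_F\,(1-x)\sum_kp_{nk}\ln^k(1-x)+\cdots
\end{equation}
and let $d_0=3C_F-\beta_0$ be the large-$N$ limit of $d$. Then
\begin{subequations}
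\label{eq:p}
\begin{align}
p_{33}&=-\tfrac23\,c\,,\qquad p_{32}=2d_0+c\,,\\
p_{45}&=0\,,\qquad p_{44}=\tfrac1{18}\,c\,(10d_0-\beta_0-5c)\,,\\
p_{43}&=-\tfrac{22}9d_0^2+\tfrac29d_0\beta_0-\tfrac{13}6cd_0-\tfrac{59}{18}c\beta_0
-\left(\tfrac{91}{18}-4\zeta_2\right)cC_F+\left(1+\tfrac49\zeta_2\right)c^2,\\
p_{57}&=\tfrac7{1080}\,c^3,\qquad p_{56}=-\tfrac1{1080}\,c^2\,(49d_0+34c)\,,\\
p_{55}&=c\left[-\tfrac{61}{360}d_0^2-\tfrac1{72}d_0\beta_0+\tfrac{113}{360}cd_0
-\tfrac{11}{432}c\beta_0-\tfrac7{108}cC_F
+\left(\tfrac{28}{135}-\tfrac{37}{180}\zeta_2\right)c^2\right].
\end{align}
\end{subequations}

\paragraph{Old results.}
The two-loop splitting functions \cite{FP} give, through order $N^{-2}$,
\begin{equation}
\label{eq:u}
\begin{aligned}
u_{qg}&=2n_f\left(\frac1N-\frac2{N^2}\right),&
u'_{qg}&=-n_f\,\frac{c+8C_F}{N^2}\,,\\
u_{gq}&=2C_F\left(\frac1N+\frac1{N^2}\right),&
u'_{gq}&=2C_F\left(\frac{2d_0-c}{N}+\frac{2d_0-c/2-4C_F}{N^2}\right).
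\end{aligned}
\end{equation}
With these values the $1/N$ terms of (\ref{eq:offdiag}) reproduce the first two towers of eqs.~(3.4) and (3.5) of \cite{ALV}.

The coefficient $p_{33}$ is the unexpected term of DMS. It equals $-\frac{160}{27}n_f$ in $P^{(3)}_\ps$ for QCD, as in \cite{VMV}, and has the opposite sign in $P^{(3)}_{gg}$. The coefficient $p_{32}$ is their $n_f$-dependent mismatch in the quark channel. Both are needed to keep these logarithms out of the quark eigenvalue.

At four loops, with $C_A=3$ and $C_F=\frac43$, eq.~(\ref{eq:p}) gives
\begin{equation}
C_Fp_{44}=-56.4609+3.6214\,n_f\,,\qquad
C_Fp_{43}=-247.551+40.5597\,n_f-1.58025\,n_f^2\,.
\end{equation}
The next power can be tested too. From (\ref{eq:ps}) and (\ref{eq:h}), the coefficient of $a^4L^4$ in $\gamma_\ps$ is
\begin{equation}
\frac{c}{72}\left[5\left(u_{qg}u'_{gq}+u'_{qg}u_{gq}\right)-\beta_0\,u_{qg}u_{gq}\right].
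\end{equation}
With (\ref{eq:u}), this yields $-\frac{10}9c\,n_fC_F^2=-13.1687\,n_f$ for the $(1-x)^2\ln^4(1-x)$ term. All these numbers agree with those that SMVV obtained from three-loop coefficient functions, as quoted in \cite{FHMV}.

\paragraph{New results.}
At five loops we predict, with $L_1=\ln(1-x)$,
\begin{multline}
P^{(5)}_\ps=n_f\,(1-x)\Big[\,2.5606\,L_1^7+(6.3832-1.7924\,n_f)\,L_1^6\\
-(267.86-25.983\,n_f+0.61454\,n_f^2)\,L_1^5+\cO{L_1^4}\Big]+\cdots.
\end{multline}
The same three terms appear in $P^{(5)}_{gg}$ with the opposite sign. By the inheritance rule, the four-loop matrix of \cite{GMSY} already determines $L_1^8,\dots,L_1^5$ in the five-loop off-diagonal entries and $L_1^7,\dots,L_1^4$ in $P^{(5)}_\ps$, at all powers of $1-x$. We have not evaluated the last term of each list.

\paragraph{Loose ends.}
We have taken (\ref{eq:fact}) and (\ref{eq:input}) from the literature without reproving them. A statement at order $N^{-p}$ uses (\ref{eq:input}) only through that order. The single logarithms contained in the $\kappa_{nj}$ are not fixed by our argument, and they include the $a^3(1-x)\ln^2(1-x)$ term of $P_{gg}$. Reciprocity constrains these terms independently, and it would be useful to impose it directly on (\ref{eq:new}).

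\appendix
\section*{Appendix}

\paragraph{The first two towers.}
By (\ref{eq:weight}), the terms of $\gamma_{qg}$ with $W\le2$ are linear in the off-diagonal entries of $\cK$. We may keep only $\beta_0$ in $\dt$ and set
\[
\cK_{qq}-\cK_{gg}=c\lambda+d\,b\,,\qquad
\cK_{qg}=u_{qg}\,b+u'_{qg}\,b\lambda\,,\qquad
\gamma_{qq}-\gamma_{gg}=a\delta\,.
\]
We then need only first order in $d$, $\beta_0$ and $u'_{qg}/u_{qg}$. With $E=C_{gg}/C_{qq}$ and $\rho=C_{qg}/C_{qq}$, the equation $\cK C=\dt C+C\gamma$ becomes
\begin{equation}
\label{eq:lin}
\cK_{qg}E=\gamma_{qg}+(\dt-a\delta)\rho\,,\qquad
\dt E=(a\delta-c\lambda-d\,b)\,E\,.
\end{equation}

On pole-free series without a constant term, define a linear map $I$ that treats $\ep$ and $L$ as constants, by
\begin{equation}
\label{eq:I}
I[a^{n+1}]=\frac{n!\,(-\ep)^n}{\delta\,(\delta+\beta_0)\cdots(\delta+n\beta_0)}\,.
\end{equation}
It annihilates $(\dt-a\delta)a^n$ for every $n\ge1$, and $I[a\delta]=1$. Let $J[f]=I[fE]$. The first of eqs.~(\ref{eq:lin}) gives $I[\gamma_{qg}]=J[\cK_{qg}]$. The second gives $(\dt-a\delta)(fE)=E\,(\dt-c\lambda-d\,b)f$. Taking $f=1$ and $f=\lambda$, we obtain
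\begin{equation}
\label{eq:J}
J[c\lambda+d\,b]=1\,,\qquad J[\dt\lambda-c\lambda^2-d\,b\lambda]=0\,.
\end{equation}

For one-loop running, $b=a\,e^{\ep L+\beta_0\lambda}$ and $1-e^{-\beta_0\lambda}=\beta_0a\,(e^{\ep L}-1)/\ep$. Hence
\begin{equation}
b=w\,\frac{e^{\beta_0\lambda}-1}{\beta_0}\,,\qquad w=w(L)=\frac{\ep}{1-e^{-\ep L}}\,.
\end{equation}
At zeroth order $\dt\lambda=-\ep\lambda$, so (\ref{eq:J}) gives $J[\lambda^2]=-\ep/c^2$. At first order it gives $J[\lambda]=(1-dw/c)/c$. Using also $\partial_Lw=\ep w-w^2$, we find
\begin{equation}
I[\gamma_{qg}]=\frac{u_{qg}}{c}\,w\left[1-\frac{d\,w}{c}
-\frac{\ep}{c}\left(\frac{\beta_0}2+\frac{u'_{qg}}{u_{qg}}\right)\right]
=\frac{u_{qg}}{c}\,w(\ell)\left(1-\frac{\ep\,r_+}{c}\right),
\qquad\ell=\frac\delta c\,.
\end{equation}

Since $\gamma_{qg}$ is independent of $\ep$, each power of $\ep$ on the left isolates one loop order. On the right, $\ell\,w(\ell)=\sum_nB_n(-\ep\ell)^n/n!$. Comparison with (\ref{eq:I}) gives
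\begin{equation}
\gamma_{n+1,qg}=u_{qg}\,\frac{(c\ell^2)^n}{n!}
\left[\frac{B_n}{n!}\left(1+\frac{n(n+1)\beta_0}{2\delta}\right)
+\frac{r_+}{\delta}\,\frac{B_{n-1}}{(n-1)!}\right],
\end{equation}
where the last term is absent for $n=0$. Summing over $n$, with $\ell\to L$ in the prefactor of the subleading terms, we obtain $\gamma_{qg}$ as in (\ref{eq:offdiag}). Exchanging $q$ and $g$ reverses the signs of $c$ and $d$ and gives $\gamma_{gq}$.

\paragraph{The third tower.}
Let $z=acL^2$. The product of eqs.~(3.4) and (3.5) of \cite{ALV} is
\[
N^2\gamma_{qg}\gamma_{gq}=4n_fC_F\,a^2\left[\Pi_0+aL\,\Pi_1+\frac{a}{24c}\,\Pi_2\right],
\]
where $\Pi_0=\cB_0(z)\cB_0(-z)$ and
\begin{align*}
\Pi_1&=2d_0-c+\left(\tfrac14c-\tfrac23d_0\right)z+\tfrac1{72}(5c-10d_0+\beta_0)\,z^2
+\left(\tfrac7{540}d_0-\tfrac1{288}c\right)z^3+\cdots,\\
\Pi_2\big|_{z^2}&=-18d_0^2+\tfrac53d_0\beta_0+2cd_0-\tfrac{83}3c\beta_0
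+\left(32\zeta_2-\tfrac{107}3\right)cC_F+\left(\tfrac{14}3\zeta_2-2\right)c^2,\\
\Pi_2\big|_{z^3}&=-\tfrac{67}{90}d_0^2-\tfrac1{12}d_0\beta_0+\tfrac16cd_0-\tfrac{11}{72}c\beta_0
-\tfrac7{18}cC_F+\left(\tfrac19-\tfrac5{12}\zeta_2\right)c^2.
\end{align*}
To the same accuracy $\gamma_\ns-\gamma_{gg}=a(cL+d_0)+a^2\nu cL$, where $\nu=(\frac43-2\zeta_2)C_A+\frac53\beta_0$ is the ratio of the two-loop to the one-loop cusp anomalous dimension. Equation (\ref{eq:det}) then gives
\[
N^2\gamma_\ps=\frac{4n_fC_F\,a}{cL}\left[\pi_0+aL\,\pi_1+\frac{a}{24c}\,\pi_2\right],
\]
\[
\pi_0=1-\Pi_0\,,\qquad \pi_1=-\Pi_1-\frac{d_0\pi_0}{z}\,,\qquad
\pi_2=-\Pi_2-24\,d_0\pi_1-24\,c\nu\pi_0\,.
\]
These relations hold to all orders in $z$, apart from the term $z^0$ of $\pi_1$ and the terms $z^0$ and $z^1$ of $\pi_2$, to which $F$ contributes. Finally, the moment of $(1-x)\ln^k(1-x)$ is
\[
\frac{(-1)^k}{N^2}\left[L^k-kL^{k-1}+\tfrac12k(k-1)\zeta_2L^{k-2}+\cdots\right],
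\]
and inverting this relation gives (\ref{eq:p}).

\end{document}
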